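\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\RGG}{\mathsf{RGG}_\infty(n,d,p)}
\newcommand{\Gnp}{\mathsf{G}(n,p)}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Linf}{\texorpdfstring{$L_\infty$}{Sup-Norm}}

\title{Detection of $L_\infty$ Geometry via Edge Covers:\\
A Short Proof of the Optimality of Signed 4-Cycles}
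\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing an Erd\H{o}s--R\'enyi graph $\Gnp$ against a random
geometric graph of the same density on the $d$-dimensional torus with the
$L_\infty$ metric. Bangachev and Bresler proved that signed triangles work up to
$d\approx(np)^{3/4}$, that signed 4-cycles work up to $d\approx np$, and that no
low-degree polynomial does better. We give a short, self-contained proof.
Dividing each edge indicator by its mean turns the expected signed weight of a
graph into an exact sum over covers of its edge set, which we bound by a single
geometric series. This replaces the order-by-order analysis of a cluster
expansion. The same argument locates both thresholds up to constant factors and
extends the lower bound from degree $(\log n)^{5/4}/\log\log n$ to degree
$\Omega(\log^2 d)$.
\end{abstract}

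\section{Introduction}

In a random geometric graph, the vertices carry hidden positions in a metric
space and the edges record which positions are close. As the dimension of the
space grows, the edges look more and more independent. We are interested in the
dimension at which the dependence stops being detectable in the following model.

\begin{definition}[$L_\infty$ Model on the Torus]
Let $\T=\mathbb{R}/2\mathbb{Z}$, let $|x|_C\in[0,1]$ be the distance from
$x\in\T$ to $0$, and put $\lambda=1-p^{1/d}$. To sample $G\sim\RGG$, draw
independent uniform points $\x^1,\dots,\x^n\in\T^d$ and set
\[
G_{ij}=\sigma(\x^i-\x^j),\qquad\text{where}\quad
\sigma(\x)=\prod_{u=1}^d\mathbf{1}\big[|x_u|_C\le1-\lambda\big].
\]
\end{definition}

Every edge has probability $(1-\lambda)^d=p$. Seeing only $G$, one must choose
between
\[
H_0:G\sim\Gnp\qquad\text{and}\qquad H_1:G\sim\RGG .
\]

Questions of this kind were first studied on the sphere \cite{DGLU11}. There the
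signed triangle count attains the detection threshold, as shown in \cite{BDER16}
for constant $p$ and recently in \cite{DMSWX26} for polynomial average degree.
On the torus, convergence to $\Gnp$ as $d\to\infty$ was proved in \cite{FGKS24}.
Bangachev and Bresler \cite{BB24a} then discovered that in the $L_\infty$ model
signed 4-cycles beat signed triangles and are optimal among low-degree
polynomials. This is their main result, and it is the one we reprove.

Later work estimates signed subgraph counts for spherical and Gaussian models
\cite{BB24b,GPS26} and for toroidal $L_q$ models with $q<\infty$ \cite{BGPS25}.
The last paper also studies the spectrum of the $L_\infty$ model. Spherical
kernels for which 4-cycles beat triangles appear in \cite{HL26}. We know of no
proof of the low-degree bound for the $L_\infty$ model other than the original.

\subsection{Main Results for \Linf{} Geometry}

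We work under the hypothesis of \cite{BB24a}:
\begin{equation}\tag{\textbf{A}}\label{eq:A}
n^{-1+\epsilon}\le p\le1/2\quad\text{and}\quad d\ge n^{\delta}
\qquad\text{for fixed }\epsilon,\delta>0 .
\end{equation}
Logarithms are natural, $n$ is large in terms of $\epsilon$ and $\delta$, and
implied constants depend only on $\epsilon$ and $\delta$. Subscripts $0$ and $1$
on $\E$ and $\Var$ refer to the two hypotheses. Set
\[
\theta=\frac{\log(1/p)}{d^{2/3}},\qquad R_k=(np)^{k/2}\,\theta^3,\qquad
D=\Big(\frac{\log d}{100}\Big)^2 .
\]
Signed counts, and the success and failure of a polynomial test, have the same
meaning as in \cite{BB24a}. They are recalled in Section~\ref{sec:prelim}.

\subsubsection{Detection Thresholds}

\begin{theorem}[Signed Triangles and 4-Cycles]\label{thm:cycles}
Assume \eqref{eq:A} and let $k\in\{3,4\}$. The signed $k$-cycle test succeeds if
and only if $R_k\to\infty$, that is, if and only if
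$d=o\big((np)^{k/4}\log^{3/2}(1/p)\big)$. It fails if $R_k\to0$.
\end{theorem}

\begin{theorem}[Low-Degree Lower Bound]\label{thm:lowdeg}
Assume \eqref{eq:A} and $d\ge np\log^{3/2}(1/p)$, that is, $R_4\le1$. Every
polynomial $f$ of degree at most $D$ in the edge indicators satisfies
\[
|\E_1f-\E_0f|\le O(R_4)\sqrt{\Var_0f}.
\]
In particular, all such polynomials fail when
$d=\omega\big(np\log^{3/2}(1/p)\big)$.
\end{theorem}

Theorem~\ref{thm:cycles} is \cite[Theorem 1.4]{BB24a} with the logarithmic
factors made explicit. Theorem~\ref{thm:lowdeg} contains
\cite[Theorem 1.5]{BB24a}, which rules out degree $(\log n)^{5/4}/\log\log n$
when $d\ge(np)^{1+\eta(np)}$, for some function $\eta$ tending to $0$. Indeed,
$D=\Omega(\log^2n)$ by \eqref{eq:A}, and the choice $\eta(s)=2\log\log s/\log s$
gives $d\ge\epsilon^2np\log^2n$, hence $R_4=O(1/\log n)$.

Both theorems rest on a bound for the signed weight
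$\SW_H(G)=\prod_{e\in H}(G_e-p)$ of a set of edges $H$. The \emph{rank} of $H$
is the largest size of a forest in $H$, or equivalently the number of vertices
minus the number of components. Define
\[
\rho(\emptyset)=0,\qquad
\rho(H)=\max\{3,\operatorname{rank}(H)\}\quad\text{for }H\ne\emptyset .
\]

\begin{proposition}\label{prop:main}
Assume \eqref{eq:A}. If $H\subseteq K_n$ has $m\le D$ edges, then
\[
|\E_1\SW_H|\le p^m\big(4e^{2\sqrt m}\,\theta\big)^{\rho(H)} .
\]
\end{proposition}

The key estimate of Bangachev and Bresler \cite[Proposition 1.6]{BB24a} follows,
for a larger range of $m$.

\begin{corollary}\label{cor:BB}
Under the same assumptions,
$|\E_1\SW_H|\le p^m\big((\log d)^2/d\big)^{|V(H)|/2}$.
\end{corollary}

The proposition also explains the exponent $|V(H)|/2$. A connected graph on
$v\ge4$ vertices gains a factor of about $d^{-2(v-1)/3}$. This equals $d^{-v/2}$
at $v=4$ and is polynomially smaller for $v\ge5$. So graphs on four vertices set
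the threshold, and crude counting is enough for all larger graphs.

\subsubsection{Comparison with the Cluster-Expansion Proof}

The argument in \cite{BB24a} starts from unsigned weights. It computes them in
one dimension by inclusion-exclusion, takes $d$-th powers, and recovers signed
weights by a second inclusion-exclusion. The outcome is a sum over all
$i$-tuples of subgraphs of $H$, weighted by a compatibility coefficient. Four
ranges of $i$ are then treated separately, using a reduction to 2-connected
graphs and a tail bound for the number of vertices in a random tuple.

We center each coordinate before multiplying. Then only tuples that cover $H$
appear, each with coefficient one. The function $\rho$ lets us extract the same
decay from every cover, and the remaining sum is bounded by a product over
coordinates. None of the case analysis is needed.

We keep several ingredients of \cite{BB24a} and prove them again below: the
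factorization over coordinates (also used in \cite{FGKS24}), the one-dimensional
forest and cycle computations \cite[Claim 3.1]{BB24a}, and the subadditivity of
rank \cite[Claim 3.10]{BB24a}. Our other tools are classical. Step 1 below is a
Hoeffding (or Mayer) expansion, and Step 4 is Rankin's trick. Sums over clique
covers have long been used for subgraph probabilities in random intersection
graphs \cite{KSS99,RS26}.

\subsection{An Additional Result}

The remaining $L_\infty$ detection theorem, \cite[Theorem 1.3]{BB24a}, is
independent of the results above. Our notation shortens its moment calculation,
so we include a proof in Section~\ref{sec:stat}.

\begin{theorem}[Information-Theoretic Lower Bound]\label{thm:stat}
Assume \eqref{eq:A}. If $d=\omega\big(\max(n^{3/2}p,n)\log^{3/2}(1/p)\big)$,
then $\TV\big(\RGG,\Gnp\big)=o(1)$.
\end{theorem}

\section{Preliminaries and Notation}\label{sec:prelim}

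\paragraph{Parameters.} By \eqref{eq:A}, $\log2\le\log(1/p)\le\delta^{-1}\log d$.
Since $\lambda=1-e^{-\log(1/p)/d}$, we have
\begin{equation}\label{eq:params}
\theta=d^{-2/3+o(1)}\qquad\text{and}\qquad
(1-o(1))\,\theta\le d^{1/3}\lambda\le\theta .
\end{equation}
In particular $\lambda\le1/3$. We write $\kappa=p/(1-p)$, so that
$\kappa\le\min(1,2p)$.

\paragraph{Graph Notation.} A graph $H\subseteq K_n$ is a set of $|H|$ edges, and
$V(H)$ is the set of their endpoints. We use the normalized weights
\[
Y_e=\frac{G_e}{p}-1,\qquad Y_H=\prod_{e\in H}Y_e=p^{-|H|}\,\SW_H,\qquad
w(H)=\E_1Y_H .
\]

\paragraph{Independence.} The differences $\x^i-\x^j$ along the edges of a forest
are independent and uniform, as one sees by removing leaves one at a time. It
follows that $Y_H$ and $Y_{H'}$ are independent under $H_1$ whenever $H$ and $H'$
share at most one vertex. Indeed, they are functions of the differences along a
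tree on $V(H)$ and a tree on $V(H')$, and these two edge-disjoint trees form a
forest. In particular, $w$ is multiplicative over components.

\paragraph{Polynomial Tests.} A polynomial $f$ \emph{succeeds} if
$|\E_1f-\E_0f|=\omega\big(\sqrt{\Var_0f+\Var_1f}\big)$. In that case,
thresholding $f$ has error $o(1)$ by Chebyshev's inequality. It \emph{fails} if
the same relation holds with $o$ in place of $\omega$. The \emph{signed $k$-cycle
test} is the sum of $\SW_C$ over all $k$-cycles $C\subseteq K_n$.

Under $H_0$, the functions $\kappa^{|H|/2}Y_H$ with $|H|\le D$ are an orthonormal
basis for the polynomials of degree at most $D$. Expanding such a polynomial $f$
in this basis and applying Cauchy--Schwarz gives the standard bound (see
\cite{Hop18})
\begin{equation}\label{eq:CS}
(\E_1f-\E_0f)^2\le\Var_0f\cdot\sum_{1\le|H|\le D}\kappa^{|H|}w(H)^2 .
\end{equation}

\section{Detection via Signed Subgraph Counts in the \Linf{} Model}

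\subsection{The Edge-Cover Approach to Expected Signed Weights}

We prove Proposition~\ref{prop:main}. The empty graph is trivial, so fix $H$ with
$1\le m\le D$ edges.

\paragraph{Step 1: A Sum over Edge Covers.} For $x\in\T$, let
\[
g(x)=\frac{\mathbf{1}[|x|_C\le1-\lambda]}{1-\lambda}-1 .
\]
For an edge $e=ij$, let $g_{e,u}=g(x^i_u-x^j_u)$. The one-dimensional analogue of
$w$ is
\[
t(K)=\E\prod_{e\in K}g_{e,1},\qquad t(\emptyset)=1 .
\]
Because $p=(1-\lambda)^d$,
\[
Y_e=\prod_{u=1}^d(1+g_{e,u})-1
=\sum_{\emptyset\ne S\subseteq[d]}\ \prod_{u\in S}g_{e,u}.
\]
A term of $\prod_{e\in H}Y_e$ is a choice of a nonempty set $S_e$ for every
$e\in H$. Setting $K_u=\{e:u\in S_e\}$ identifies these choices with the tuples
$(K_1,\dots,K_d)$ of possibly empty subgraphs whose union is $H$. The coordinates
are independent, so
\begin{equation}\label{eq:cover}
w(H)=\sum_{K_1\cup\dots\cup K_d=H}\ \prod_{u=1}^dt(K_u).
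\end{equation}

\paragraph{Step 2: A Single Coordinate.} The next claim contains all the geometry
we need. It is proved in Section~\ref{sec:onedim}.

\begin{claim}\label{claim:onedim}
The one-dimensional weights satisfy the following.
\begin{enumerate}
\item $t(K)=0$ for every nonempty forest $K$.
\item $t(C_3)=\lambda^3/(1-\lambda)^3$ and
$t(C_4)=(\frac23\lambda^3-\lambda^4)/(1-\lambda)^4$.
\item $|t(K)|\le(2\lambda)^{\rho(K)}$ for every $K$.
\end{enumerate}
\end{claim}

\paragraph{Step 3: Counting Subgraphs by Rank.} For each $r\ge3$, at most
$e^{2r\sqrt m}$ subgraphs $K\subseteq H$ have $\rho(K)=r$. To see this, list a
spanning forest of $K$ as a sequence of $r$ edges of $H$, with repetitions
allowed. There are at most $m^r$ such sequences. The sequence determines $V(K)$,
which has at most $2r$ vertices and therefore spans at most
$\min(m,2r^2)\le r\sqrt{2m}$ edges of $H$. So there are at most
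$(m\,2^{\sqrt{2m}})^r$ choices of $K$. This is at most $e^{2r\sqrt m}$, since
$m\le e^{\sqrt m}$ and $2^{\sqrt2}<e$.

\paragraph{Step 4: Summing over All Covers at Once.} Put
\[
\alpha=4e^{2\sqrt m}\,\theta,\qquad \beta=\frac{1}{2e^{2\sqrt m}\,d^{1/3}} .
\]
By \eqref{eq:params}, we have $2\lambda\le\alpha\beta$ and
$\alpha\le4d^{1/50}\theta\le d^{-5/8}\le1$. By Step 3,
\[
\sum_{K\subseteq H}\beta^{\rho(K)}\le1+\sum_{r\ge3}(2d^{1/3})^{-r}
\le1+\frac1{4d}.
\]
A forest in $K\cup K'$ splits into a forest in $K$ and a forest in $K'$. Hence
rank is subadditive under unions, and so is $\rho$. Every tuple in
\eqref{eq:cover} therefore has $\sum_u\rho(K_u)\ge\rho(H)$, and
Claim~\ref{claim:onedim} gives
\[
\prod_u|t(K_u)|\le\prod_u(\alpha\beta)^{\rho(K_u)}
\le\alpha^{\rho(H)}\prod_u\beta^{\rho(K_u)} .
\]
Now sum the right side over all tuples of subgraphs of $H$ other than
$(\emptyset,\dots,\emptyset)$:
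\[
|w(H)|\le\alpha^{\rho(H)}
\bigg[\Big(\sum_{K\subseteq H}\beta^{\rho(K)}\Big)^{d}-1\bigg]
\le(e^{1/4}-1)\,\alpha^{\rho(H)}\le\alpha^{\rho(H)} .
\]
This proves Proposition~\ref{prop:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
By multiplicativity, we may take $H$ connected, with $v$ vertices. If $v\ge5$,
then $|w(H)|\le\alpha^{v-1}\le d^{-5(v-1)/8}\le d^{-v/2}$. If $v\le4$, then
$m\le6$ and $\rho(H)=3$. So $|w(H)|=O((\log d)^3/d^2)$, which is at most
$((\log d)^2/d)^{v/2}$ for large $n$.
\end{proof}

\subsection{Proof of Claim~\ref{claim:onedim}}\label{sec:onedim}

For $e=ij$, let $b_e=\mathbf{1}[|x^i_1-x^j_1|_C>1-\lambda]$. This is a
Bernoulli variable of mean $\lambda$, and $g_{e,1}=(\lambda-b_e)/(1-\lambda)$.
Thus
\[
\E g_{e,1}=0,\qquad \E|g_{e,1}|=2\lambda,\qquad |g_{e,1}|\le1 .
\]

\paragraph{Item 1.} Along a forest, the $g_{e,1}$ are independent and centered.

\paragraph{Item 2.} Expand $\E\prod_{e\in C_k}(\lambda-b_e)$. The result would be
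$0$ if the $b_e$ were independent. Proper subgraphs of a cycle are forests, so
only the top-degree term differs from the independent case. Hence
\[
(1-\lambda)^k\,t(C_k)=(-1)^k\Big(\E\prod_{e\in C_k}b_e-\lambda^k\Big).
\]
With probability $\lambda^{k-1}$, the first $k-1$ edges of the cycle have
$b_e=1$. Given this, the differences along them are $1+\lambda U_i$, with the
$U_i$ independent and uniform on $(-1,1)$. For $k=3$, the ends of the path are
within distance $2\lambda\le1-\lambda$, so the last edge has $b_e=0$. For $k=4$,
they are at distance $1-\lambda|U_1+U_2+U_3|$. The last edge then has $b_e=1$
exactly when $|U_1+U_2+U_3|<1$, which has probability $2/3$.

\paragraph{Item 3.} For a spanning forest $F$ of $K$,
\[
|t(K)|\le\E\prod_{e\in F}|g_{e,1}|=(2\lambda)^{\operatorname{rank}(K)} .
\]
This is the required bound unless $K$ has rank $1$ or $2$. In that case $K$ is a
forest or a triangle, and items 1 and 2 apply.\qed

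\subsection{Performance of Low-Degree Polynomials}

Proposition~\ref{prop:main} gives, in particular,
\begin{equation}\label{eq:small}
|w(H)|=O(\theta^3)\qquad\text{whenever }1\le|H|\le8 .
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:cycles}}

Up to scaling, the statistic is $f=\sum_CY_C$, a sum over $\Theta(n^k)$ cycles.
For $H=C_k$, a term of \eqref{eq:cover} vanishes unless every $K_u$ is
$\emptyset$ or $C_k$. So by Claim~\ref{claim:onedim} and \eqref{eq:params},
\[
w(C_k)=(1+t(C_k))^d-1=\Theta(\theta^3).
\]
Thus $\E_1f=\Theta(n^k\theta^3)$. By orthogonality, $\E_0f=0$ and
$\Var_0f=\Theta(n^kp^{-k})$. Therefore
\[
(\E_1f-\E_0f)/\sqrt{\Var_0f}=\Theta(R_k).
\]
This shows that success requires $R_k\to\infty$ and that the test fails if
$R_k\to0$.

It remains to bound $\Var_1f$. Cycles sharing at most one vertex have independent
weights. For $2\le s\le k$, there are $O(n^{2k-s})$ pairs $C,C'$ sharing $s$
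vertices, and each such pair shares at most $s$ edges. On every shared edge,
substitute
\[
Y_e^2=p^{-1}\big((1-p)+(1-2p)Y_e\big).
\]
This writes $Y_CY_{C'}$ as a combination of at most $16$ products $Y_H$, where
$C\triangle C'\subseteq H\subseteq C\cup C'$, with coefficients in $[0,p^{-s}]$.
By \eqref{eq:small}, $\E_1Y_CY_{C'}$ is $O(p^{-k})$ if $C=C'$. It is
$O(p^{-s}\theta^3)$ if $C\ne C'$, because then every $H$ is nonempty. Since
$\Cov_1(Y_C,Y_{C'})\le\E_1Y_CY_{C'}$ and $np\ge1$,
\[
\frac{\Var_1f}{(\E_1f)^2}
=O\bigg(\frac1{(np)^k\theta^6}+\sum_{s=2}^k\frac1{(np)^s\theta^3}\bigg)
=O\big(R_k^{-2}+R_4^{-1}\big).
\]
As $R_4\ge R_k$, the test succeeds when $R_k\to\infty$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lowdeg}}

Let $\Sigma_v$ be the part of the sum in \eqref{eq:CS} that comes from connected
graphs on $v$ vertices. The summand is multiplicative over components, so the
whole sum is at most
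\[
\prod_{\substack{H\text{ connected}\\1\le|H|\le D}}
\big(1+\kappa^{|H|}w(H)^2\big)-1\le\exp\Big(\sum_v\Sigma_v\Big)-1 .
\]
Since $R_4\le1$, it suffices to show that $\sum_v\Sigma_v=O(R_4^2)$.

Trees have $w(H)=0$. Any other connected graph has $|H|\ge v\ge3$, and hence
$\kappa^{|H|}\le(2p)^v$. By \eqref{eq:small},
\[
\Sigma_3+\Sigma_4=O\big((np)^4\theta^6\big)=O(R_4^2).
\]
Now let $v\ge5$. The number of graphs with at most $D$ edges on $v$ given
vertices is at most
\[
\sum_{j\le D}\frac{v^{2j}}{j!}\le\sum_{j\le D}\frac{v^{2j}D^j}{(j!)^2}
\le\bigg(\sum_{j\ge0}\frac{(v\sqrt D)^j}{j!}\bigg)^2=e^{2v\sqrt D}.
\]
Proposition~\ref{prop:main}, with $\rho(H)=v-1$, therefore gives
\[
\Sigma_v\le n^v\,e^{2v\sqrt D}\,(2p)^v\big(4e^{2\sqrt D}\theta\big)^{2v-2}
\le\big(32e^{6\sqrt D}\big)^v\,R_4^{v/2}\,\theta^{v/2-2}
\le R_4^2\,\big(32\,d^{3/50}\,\theta^{1/10}\big)^v .
\]
Here we substituted $np=R_4^{1/2}\theta^{-3/2}$, and then used $R_4\le1$ and
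$v/2-2\ge v/10$. Finally, $\theta^{1/10}=d^{-1/15+o(1)}$ and $3/50<1/15$. So the
last bracket is $o(1)$, and $\sum_{v\ge5}\Sigma_v=o(R_4^2)$.\qed

\section{Statistical Indistinguishability}\label{sec:stat}

We prove Theorem~\ref{thm:stat}. As in \cite{BB24a}, we expose one vertex at a
time, following Liu and R\'acz \cite{LR23}. The hypothesis says that
$n^3p^2\theta^3\to0$ and $n^2\theta^3\to0$. The latter implies $n\lambda\to0$.

Let $\mu_k$ be the law of $(G_{i,k+1})_{i\le k}$ given $\x^1,\dots,\x^k$, and let
$\nu_k=\mathrm{Bernoulli}(p)^{\otimes k}$. The chain rule, convexity of $\KL$,
and the bound $\KL\le\chi^2$ give
\[
\KL\big(\RGG\,\|\,\Gnp\big)\le\sum_{k<n}\E\,\chi^2(\mu_k\|\nu_k).
\]
With $\y,\y'$ two independent copies of $\x^{k+1}$,
\[
1+\chi^2(\mu_k\|\nu_k)=\E_{\y,\y'}\prod_{i\le k}
\bigg[1+\kappa\Big(\frac{\sigma(\x^i-\y)}p-1\Big)
\Big(\frac{\sigma(\x^i-\y')}p-1\Big)\bigg].
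\]
Averaging over the $\x^i$ turns the right side into $\E(1-\kappa+\kappa Z)^k$,
where
\[
Z=\prod_{u=1}^d(1+h_u),\qquad h_u=\E_x\big[g(x-y_u)\,g(x-y'_u)\big].
\]
The $h_u$ are independent, with $\E h_u=0$, $|h_u|\le2\lambda$ and
$\E h_u^2=t(C_4)\le\lambda^3$. For $0\le j\le n$ we have $|jh_u|\le1$, so
$(1+h_u)^j\le e^{jh_u}\le1+jh_u+j^2h_u^2$. Hence
\[
\E Z^j\le(1+j^2\lambda^3)^d\le e^{j^2\theta^3}\le1+2j^2\theta^3 .
\]
Let $J\sim\mathrm{Binomial}(k,\kappa)$ be independent of $Z$. Then
\[
\E(1-\kappa+\kappa Z)^k=\E Z^J\le1+2\theta^3\,\E J^2=1+O(n^2p^2\theta^3).
\]
The $\KL$ divergence is thus $O(n^3p^2\theta^3)=o(1)$, and Pinsker's inequality
finishes the proof.\qed

\section{Discussion}

At $p=1/2$ and $n\le d\le n^{O(1)}$, the degree in the inequality of
Theorem~\ref{thm:lowdeg} is best possible up to a constant factor. Take
$k=\lceil6\log d\rceil$ and $f=\prod_{e\in K_{k,k}}(1-G_e)$ for one fixed copy of
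$K_{k,k}$. If the first coordinates on one side are within $\lambda/2$ of $0$,
and those on the other side are within $\lambda/2$ of $1$, then $f=1$. So
$\E_1f\ge(\lambda/2)^{2k}$, while $\E_0f=\E_0f^2=2^{-k^2}$. It follows that
\[
(\E_1f-\E_0f)/\sqrt{\Var_0f}\ge(2^{k/2}\lambda^2/4)^k-1\longrightarrow\infty .
\]
This polynomial detects only a rare event and is not a useful test. A similar
barrier at degree $\log^2n$ is discussed for the sphere in
\cite[Remark 1]{BB24b}. We do not settle whether some test of unrestricted degree
works in the range between Theorems~\ref{thm:lowdeg} and~\ref{thm:stat}.

\end{document}
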